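\documentclass{amsart}
\usepackage{amssymb,enumerate}
\usepackage[colorlinks]{hyperref}

\def\fm{{\mathfrak m}}
\def\fn{{\mathfrak n}}
\def\fp{{\mathfrak p}}
\def\NN{{\mathbb N}}
\def\PP{{\mathbb P}}
\def\RR{{\mathbb R}}
\def\ZZ{{\mathbb Z}}
\def\bsf{{\boldsymbol f}}
\def\CB{{\mathcal B}}
\def\CC{{\mathcal C}}
\def\CF{{\mathcal F}}
\def\CP{{\mathcal P}}
\def\eps{\varepsilon}
\def\Tor{\operatorname{Tor}}
\def\Ker{\operatorname{Ker}}
\def\Coker{\operatorname{Coker}}
\def\rank{\operatorname{rank}}
\def\depth{\operatorname{depth}}

\swapnumbers
\theoremstyle{plain}
\newtheorem{Theorem}{Theorem}[section]
\newtheorem{Proposition}[Theorem]{Proposition}
\newtheorem{Lemma}[Theorem]{Lemma}
\newtheorem{Corollary}[Theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{Question}[Theorem]{Question}
\newtheorem{chunk}[Theorem]{}
\theoremstyle{remark}
\newtheorem{remark}[Theorem]{Remark}
\numberwithin{equation}{Theorem}

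\begin{document}

\title[Shapes of Betti sequences]{Shapes of Betti sequences \\ over complete intersections}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Over a complete intersection local ring $R$ of codimension $c$ the Betti numbers of a module $M$ are eventually given by two polynomials, but that pattern may set in arbitrarily late. We describe the Betti numbers in all degrees above $\depth R-\depth M$. They form a sum of explicit elementary sequences, and on every interval of length $L$ they agree, with relative error $O(1/L)$, with one and the same sum of absolute values of polynomials of degree less than $c$. The implied constant depends on $c$ alone. When $R$ is complete and contains a field every such sum occurs, up to scaling and limits, so this classifies Betti sequences to first order. If, in addition, $R$ has minimal multiplicity, then we determine the closed cone of Betti sequences exactly. No gradings on rings or modules are assumed.
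\end{abstract}

\maketitle

\tableofcontents

\section{Introduction}

Let $(R,\fm,k)$ be a commutative noetherian local ring and $M$ a finite $R$-module. The \emph{Betti sequence} $(\beta^R_n(M))$ lists the ranks of the modules in a minimal free resolution of $M$. We ask which sequences arise in this way when $R$ is a complete intersection, or \emph{c.i.}, of codimension $c\ge1$.

The answer for $n\gg0$ has been refined several times. Gulliksen \cite{Gu} proved that the even and the odd Betti numbers are eventually given by polynomials of degree less than $c$, and Avramov \cite{Av1} that these have equal leading terms. Avramov, Seceleanu, and Yang \cite{ASY} bound the degree of their difference by means of the quadratic relations of $R$. None of these results describes what happens before the polynomials take over. For $c=1$ they do so in all degrees $n>\depth R-\depth M$, by Eisenbud \cite{Ei}, but for $c\ge2$ the delay is unbounded, even over a fixed ring. Avramov and Buchweitz \cite{AB} analyzed the intermediate range for $c=2$, using the classification of modules over an exterior algebra on two generators; that method is not available for $c\ge3$.

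We describe the whole range $n>\depth R-\depth M$, for every $c$. In those degrees the syzygies of $M$ are \emph{stable}; that is, maximal Cohen-Macaulay without nonzero free summands. Following Berkesch, Erman, Kummini, and Sam \cite{BEKS}, who treated regular rings and hypersurfaces, we work up to scalars. Let $\CB(R)$ be the closure, for pointwise convergence, of the set of positive real multiples of Betti sequences of stable $R$-modules. Existence statements are proved for rings \emph{presented over a field}, by which we mean residue rings of regular local rings that contain a field.

Let $\CP_c$ be the set of functions $\phi=\sum_\alpha|p_\alpha|$ on $\RR$, where the $p_\alpha$ are countably many real polynomials of degree less than $c$ and the sum converges everywhere.

\begin{Theorem}[Theorem \ref{thm:uniform}]
\label{thm:uniform-I}
There is a constant $C$, depending only on $c$, such that for every finite module $M$ over any c.i.\ ring $R$ of codimension $c$ some $\phi\in\CP_c$ satisfies
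\[
\big|\beta^R_n(M)-\phi(n)\big|\le\frac CL\max_{|x-n|\le L}\phi(x)
\quad\text{for all } L\ge1 \text{ and } n>\depth R-\depth M\,.
\]
Conversely, if $R$ is presented over a field, then every $\phi\in\CP_c$ is approximated in this way, for all $n\ge0$, by some sequence in $\CB(R)$.
\end{Theorem}

Taking $L=n$ recovers the polynomial rate of growth and the equality of leading terms. The error term has the best possible order; see Remark \ref{rem:sharp}. At the price of a bounded factor one gets a normal form, with at most $c-1$ valleys:

\begin{Theorem}[Corollary \ref{cor:normal}]
The Betti sequence of every nonzero stable $R$-module is within a constant factor, depending only on $c$ and the multiplicity $e(R)$, of a sequence
\[
\lambda\prod_{j=1}^s\big(|n-a_j|+b_j\big)\quad\text{with}\quad s<c\,,\ \ \lambda>0\,,\ \ a_j\in\RR\,,\ \ b_j\ge1\,.
\]
If $R$ is presented over a field, then every such product occurs, for some $\lambda$.
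\end{Theorem}

These estimates come from an exact decomposition. Take a polynomial with fewer than $c$ roots, all of them simple and integral, and list its absolute values at the integers. Deleting the zeros gives an \emph{elementary sequence of type $0$}. Keeping them, and inserting one more zero after each nonzero term, gives one \emph{of type $1$}. Thus $(x-2)(x-6)$ yields
\[
\dots,12,5,3,4,3,5,12,\dots\quad\text{and}\quad\dots,12,0,5,0,0,3,0,4,0,3,0,0,5,0,12,\dots
\]
Let $\CC^\eps$ be the set of convergent sums of positive multiples of elementary sequences of type $\eps$, and $\CC^\eps_+$ the set of their restrictions to $n\ge0$.

\begin{Theorem}[Theorems \ref{thm:dec} and \ref{thm:optimal}]
\label{thm:dec-I}
Every c.i.\ ring $R$ of codimension $c$ satisfies $\CB(R)\subseteq\CC^1_+$. Conversely, for each $\gamma\in\CC^1$ the sequence $(\gamma_n+\gamma_{n-1})_{n\ge0}$ lies in the closure of the union of the cones $\CB(R)$.
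\end{Theorem}

The rings of \emph{minimal multiplicity}, $e(R)=2^c$, are the base case in \cite{ASY}. For them the answer is complete:

\begin{Theorem}[Proposition \ref{prop:realize} and Theorem \ref{thm:minmult}]
\label{thm:minmult-I}
If $R$ is a c.i.\ ring of codimension $c$ presented over a field, then $\CC^0_+\subseteq\CB(R)$. Equality holds if $R$ has minimal multiplicity.
\end{Theorem}

The proofs rest on Boij-S\"oderberg theory \cite{BS,ES1}, in the form for complexes due to Eisenbud and Erman \cite{EE}. That theory needs a grading, and our modules have none. We create one by turning a resolution into a complex of graded free modules over a polynomial ring in $r$ variables, in whose Betti table each Betti number of $M$ is repeated, with binomial weights, along a long diagonal. We decompose that table, average along the diagonals, and let $r$ tend to infinity. The construction is a relative of Fl\o ystad's zipping of Tate resolutions \cite{Fl}, and uses the bilinear forms of Eisenbud and Schreyer \cite[\S5]{ES1}. Infinite series of the kind that appear here were first used in \cite{ES2}, for cohomology tables of sheaves.

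We have not determined $\CB(R)$ exactly for rings of higher multiplicity, nor closed the gap in Theorem \ref{thm:dec-I}. With $R^{\scriptscriptstyle\square}$ denoting the associated quadratic ring of \cite{ASY}, the first case to consider is the following one.

\begin{Question}
Does $\CB(R)=\CC^0_+$ hold when $\operatorname{codim}R^{\scriptscriptstyle\square}=c-1$?
\end{Question}

\section{Elementary sequences}

In this section we fix notation and record the two properties of elementary sequences that are needed later. Throughout, $c\ge1$ is fixed and $\eps$ is $0$ or $1$.

\begin{chunk}
\label{ch:elem}
Let $Z$ be a set of fewer than $c$ integers and $(e_i)_{i\in\ZZ}$ an increasing enumeration of $\ZZ\smallsetminus Z$. The \emph{elementary sequences of type $\eps$} are the positive multiples of the sequences $s\colon\ZZ\to\RR$ given by
\[
s(i+\eps e_i)=\prod_{z\in Z}|e_i-z|\,,\quad\text{and}\quad s(n)=0\ \text{ for all other } n\,.
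\]
Renumbering the $e_i$ translates $s$. Consecutive nonzero terms of $s$ are at most $c+1$ places apart, so $s$ is proportional to one of the \emph{normalized} sequences
\begin{equation}
\label{eq:normal}
s_{Z,m}(m+i+\eps e_i)=\prod_{z\in Z}|1-e_i/z|\quad\text{with}\quad 0\notin Z\,,\ \ e_0=0\,,\ \ 0\le m\le c\,.
\end{equation}
These form a countable set, $\Sigma^\eps$. We let $\CC^\eps$ denote the set of pointwise convergent sums of countably many elementary sequences of type $\eps$.
\end{chunk}

\begin{Lemma}
\label{lem:closed}
The set $\CC^\eps$ consists of the sums $\sum_{s\in\Sigma^\eps}\lambda_ss$ with $\lambda_s\ge0$ and $\sum\lambda_s<\infty$. It is closed in $\RR^\ZZ$, and its image $\CC^\eps_+$ in $\RR^{\NN_0}$ is closed.
\end{Lemma}

\begin{proof}
Every sequence of pairs $(Z_j,m_j)$ as in \eqref{eq:normal} has a subsequence with $m_j=m$ and $Z_j=Z\sqcup Z'_j$, where the elements of $Z'_j$ tend to $\pm\infty$. Along it $s_{Z_j,m}$ converges to $s_{Z,m}$, so $\Sigma^\eps$ is compact. In particular, each coordinate is bounded on $\Sigma^\eps$. On the other hand, $s(0)+\dots+s(c)\ge1$ holds for $s\in\Sigma^\eps$, whence the first assertion.

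Thus the members of $\CC^\eps$ are the integrals of finite positive measures on the countable compact set $\Sigma^\eps$. If a sequence of members converges in degrees $0,\dots,c$, then the corresponding measures have bounded mass, and so a subsequence converges weakly to some measure. Coordinates being continuous, that subsequence of members converges to the integral of the limit measure. Both claims follow.
\end{proof}

\begin{chunk}
\label{ch:tate}
Let $k$ be a field and $\Lambda$ the exterior algebra on $c$ generators of internal degree one. For $Z$ and $(e_i)$ as in \ref{ch:elem} there are a number $\kappa>0$ and an exact complex $T$ of finite graded free $\Lambda$-modules, such that $\partial(T)\subseteq T\Lambda_+$ and
\[
T_i\ \text{ is generated in degree } e_i \text{ and has rank }\ \kappa\prod_{z\in Z}|e_i-z|\,.
\]

Indeed, by \cite[Theorem 0.4]{ES1} a linear subspace of $\PP^{c-1}_k$ of dimension $|Z|$ carries a supernatural bundle $\CF$ with set of roots $-Z$. For $e\in Z$ the sheaf $\CF(-e)$ has no cohomology. For $e\notin Z$ it has cohomology only in degree $|\{z\in Z\mid z<e\}|$, of rank $\kappa\prod_z|e-z|$. The Tate resolution of $\CF$ is a minimal exact complex, whose term in cohomological degree $m$ is the free module on $\bigoplus_jH^j(\CF(m-j))$; see \cite[Theorem 4.1]{EFS}. Reversing and shifting both gradings yields $T$.
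\end{chunk}

\section{Exact complexes over exterior algebras}

This section contains the main argument, and makes no reference to local rings. Here $k$ is a field and $\Lambda$ is the exterior algebra on generators $\xi_1,\dots,\xi_c$ of \emph{homological} degree $\eps$.

By a \emph{free DG module} we mean a complex $T$ of finite dimensional $k$-vector spaces that is also a graded free right $\Lambda$-module, with $\partial(t\xi_i)=\partial(t)\xi_i$. For $\eps=0$ this is just a complex of finite free $\Lambda$-modules. No internal grading is required.

\begin{Theorem}
\label{thm:ext}
Let $(\gamma_n)_{n\in\ZZ}$ be a sequence of integers. If for each $h$ there is a free DG module $T$ with
\[
H_n(T)=0\quad\text{and}\quad\rank_kH_n(T\otimes_\Lambda k)=\gamma_n\quad\text{for all}\quad n\ge-h\,,
\]
then $\gamma$ belongs to $\CC^\eps$.
\end{Theorem}

The proof, given in \ref{ch:pfext}, takes place over an auxiliary polynomial ring.

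\begin{chunk}
\label{ch:BS}
Let $P:=k[y_1,\dots,y_r]$ be standard graded. The \emph{Betti table} of a complex $Y$ of finite graded free $P$-modules has entries $\beta_{m,e}(Y):=\rank_kH_m(Y\otimes_Pk)_e$. For integers $m$ and $e_0<\dots<e_r$, the \emph{pure table} $\pi(m;e_0,\dots,e_r)$ has the entry $\prod_{l\ne i}|e_i-e_l|^{-1}$ in position $(m+i,e_i)$ for $0\le i\le r$, and zeros elsewhere.

If $Y$ is bounded and $H(Y)$ has finite length, then $\beta(Y)$ is a finite linear combination of pure tables with positive coefficients. This is \cite[Corollary 0.3]{EE} combined with \cite[Theorem 0.2]{ES1}.
\end{chunk}

\begin{Lemma}
\label{lem:trunc}
Let $X$ be a complex of finite graded free $P$-modules and $a<b$ integers. If $H_m(X)$ has finite length for all $m\ge a-r$, then there is a bounded complex $Y$ of finite graded free $P$-modules, with $H(Y)$ of finite length, that agrees with $X$ in degrees $a,\dots,b$.
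\end{Lemma}

\begin{proof}
Set $D:=\Coker(X_{a+1}\to X_a)$. At every prime $\fp\ne P_+$ the module $D_\fp$ is an $r$th syzygy, and hence is free. If $F$ is a finite graded free resolution of $D^*$, then the complex $0\to D\to F_0^*\to F_1^*\to\cdots$ is therefore exact at $\fp$. Let $F'$ be a finite graded free resolution of $\Ker(X_b\to X_{b-1})$, and let $Y$ be the splice of $F'$, of $X_b\to\dots\to X_a$, and of $F^*$.
\end{proof}

\begin{chunk}
\label{ch:zip}
Set $N:=c+r-1$, let $u_1,\dots,u_N$ be a basis of $k^N$, and put $G:=\bigwedge(k^N)\otimes_kP$. Place $\bigwedge^{N-e}(k^N)$ in internal degree $e$ and homological degree $-\eps e$. Let $\xi_i$ act on $G$ as left multiplication by
\[
v_i:=\sum_{j=1}^ry_ju_{i+j-1}\,.
\]
This action preserves internal degrees and raises homological degrees by $\eps$. For $T$ as in Theorem \ref{thm:ext}, placed in internal degree zero, $X:=T\otimes_\Lambda G$ is thus a complex of finite graded free $P$-modules. We claim that for $m\ge-h$ one has
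\begin{equation}
\label{eq:zip}
H_m(X)\ \text{ has finite length,}\quad\text{and}\quad
\beta_{m,e}(X)=\binom Ne\gamma_{m+\eps e}\,.
\end{equation}

Indeed, let $\fp\ne P_+$ be a prime ideal. Over the residue field of $\fp$ the elements $v_1,\dots,v_c$ are the coefficient vectors of $w,tw,\dots,t^{c-1}w$, where $w:=\sum_jy_jt^{j-1}$ is a nonzero polynomial in $t$. They are linearly independent, and so are part of a basis of $P_\fp^N$. It follows that $G_\fp\cong\Lambda\otimes_kW$, with $W$ concentrated in non-positive homological degrees. Hence $X_\fp\cong T\otimes_kW$ is exact in degrees $m\ge-h$.

As $\Lambda_+$ annihilates $G\otimes_Pk$, we have $X\otimes_Pk\cong(T\otimes_\Lambda k)\otimes_k\bigwedge(k^N)$. This gives the formula for the Betti table.
\end{chunk}

\begin{chunk}
\label{ch:pfext}
\emph{Proof of Theorem \emph{\ref{thm:ext}}}.
Fix positive integers $L$ and $r$. Put $b:=L+N+r+1$ and $a:=-b$, choose $T$ for $h:=r-a$, and form $X$ as in \ref{ch:zip}. Lemma \ref{lem:trunc} provides a complex $Y$ whose Betti table is given by \eqref{eq:zip} for $a<m<b$. By \ref{ch:BS} that table is a positive combination of pure tables.

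Call a position $(m,e)$ \emph{central} if $0\le e\le N$ and $|m+\eps e|\le L$. Consider a pure summand $\pi=\pi(m;e_0,\dots,e_r)$ that is nonzero in some central position. All the numbers $m+i$ then lie strictly between $a$ and $b$, so \eqref{eq:zip} forces $0\le e_i\le N$ for each $i$. The set $Z_\pi:=\{0,\dots,N\}\smallsetminus\{e_0,\dots,e_r\}$ thus has $c-1$ elements, and
\[
\prod_{l\ne i}|e_i-e_l|^{-1}=\frac{\prod_{z\in Z_\pi}|e_i-z|}{e_i!\,(N-e_i)!}
=\frac1{N!}\binom N{e_i}\prod_{z\in Z_\pi}|e_i-z|\,.
\]
Put $n_i:=m+i+\eps e_i$; these numbers are strictly increasing. When we compare entries in central positions the binomial coefficients cancel. Hence there are numbers $\lambda_\pi>0$ such that for $|n|\le L$ and for \emph{each} $e$ with $0\le e\le N$ one has
\begin{equation}
\label{eq:each}
\gamma_n=\sum_{(\pi,i)\,:\,n_i=n,\ e_i=e}\lambda_\pi\prod_{z\in Z_\pi}|e_i-z|\,.
\end{equation}

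Call $\pi$ \emph{long} if $n_0\le-L$ and $n_r\ge L$. In that case the function that sends $n_i$ to $\prod_z|e_i-z|$, and vanishes elsewhere, agrees on $[-L,L]$ with an elementary sequence $s_\pi$ of type $\eps$. If $\pi$ is not long and $|n_i|\le L$, then $i<2L$ or $r-i<2L$. From $|Z_\pi|=c-1$ we get $e_i<2L+c$ or $N-e_i<2L+c$. Therefore, for all but at most $4L+2c$ values of $e$ only long summands appear in \eqref{eq:each}.

Now average \eqref{eq:each} over the $N+1$ values of $e$. The long summands contribute the sequence $\gamma':=(N+1)^{-1}\sum_{\pi\text{ long}}\lambda_\pi s_\pi$, which lies in $\CC^\eps$, and we obtain
\[
\Big(1-\frac{4L+2c}{N+1}\Big)\gamma_n\le\gamma'_n\le\gamma_n\quad\text{for}\quad|n|\le L\,.
\]
Letting $r$, and then $L$, tend to infinity shows that $\gamma$ is in the closure of $\CC^\eps$. That set is closed, by Lemma \ref{lem:closed}. \qed
\end{chunk}

\section{Decomposition of Betti sequences}

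In this section $(R,\fm,k)$ is a c.i.\ local ring of codimension $c$, of any characteristic. We prove Theorem \ref{thm:dec-I}, after recalling two standard constructions.

\begin{chunk}
\label{ch:complete}
A \emph{complete resolution} is a doubly infinite exact complex $F$ of finite free $R$-modules with $\partial(F)\subseteq\fm F$. As $R$ is Gorenstein, the stable modules are precisely the modules $\Coker(F_1\to F_0)$, where $F$ is a complete resolution. Put $\beta_n:=\rank_RF_n$ and $\rho_n:=e_R(\partial F_n)/e(R)$, where $e_R$ denotes multiplicity in dimension $\dim R$. For all $n\in\ZZ$ one has
\begin{equation}
\label{eq:ranks}
\beta_n=\rho_n+\rho_{n+1}\,,\quad\rho_n\ge0\,,\quad\text{and}\quad\beta_{n+1}\le e(R)\beta_n\,.
\end{equation}
The last inequality holds because the number of generators of the maximal Cohen-Macaulay module $\partial F_{n+1}\subseteq F_n$ does not exceed its multiplicity.
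\end{chunk}

\begin{chunk}
\label{ch:koszul}
Suppose $R=Q/(\bsf)$, with $(Q,\fn,k)$ regular and $\bsf=f_1,\dots,f_c$ a regular sequence in $\fn^2$. The Koszul complex $K:=K(\bsf;Q)$ is a DG algebra, and $K\otimes_Qk$ is the exterior algebra $\Lambda$ on $c$ generators of homological degree one.

Call a DG $K$-module \emph{semifree} if it is bounded below, finite over $Q$ in each degree, and free as a graded $K$-module. For such a module $U$ the map $U\to U\otimes_KR$ is a quasi-isomorphism, because $K\to R$ is one. Every finite $R$-module has a semifree resolution over $K$. See \cite[\S\S1--2]{Av2} and \cite{AB}, where this device is used systematically.
\end{chunk}

\begin{Theorem}
\label{thm:dec}
For every complete resolution $F$ over $R$ the sequence $(\rank_RF_n)_{n\in\ZZ}$ lies in $\CC^1$. As a consequence, $\CB(R)\subseteq\CC^1_+$.
\end{Theorem}

\begin{proof}
We may complete $R$, and so adopt the notation of \ref{ch:koszul}. Given $h\ge0$, choose $j>h+\dim Q$ and let $U$ be a semifree resolution of $M:=\Coker(F_{1-j}\to F_{-j})$. Thus $U$ is a free resolution of $M$ over $Q$, and $U\otimes_KR$ is one over $R$. Let $T$ be $U\otimes_Qk$ with its degrees lowered by $j$. It is a free DG $\Lambda$-module, and for $n\ge-h$ it satisfies
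\[
H_n(T)=\Tor^Q_{n+j}(M,k)=0\quad\text{and}\quad H_n(T\otimes_\Lambda k)=\Tor^R_{n+j}(M,k)\cong F_n\otimes_Rk\,.
\]
Now apply Theorem \ref{thm:ext} with $\eps=1$, and then Lemma \ref{lem:closed}.
\end{proof}

Elementary sequences of type $1$ have zero terms, so they are not themselves Betti sequences. The next result shows that adding a translate is enough to compensate.

\begin{Theorem}
\label{thm:optimal}
For each $\gamma\in\CC^1$ and each field $k$ the sequence $(\gamma_n+\gamma_{n-1})_{n\ge0}$ is a limit of multiples of Betti sequences of stable modules over rings of the form $k[[x_1,\dots,x_c]]/(x_1^w,\dots,x_c^w)$.
\end{Theorem}

\begin{proof}
Put $Q:=k[[x_1,\dots,x_c]]$. By \cite[Theorem 1.1]{BEKS} the vector $(1,1,0,\dots,0)$ is a limit of multiples of Betti sequences of $Q$-modules $E$ of finite length. Fix such an $E$, choose $w\ge2$ with $x_i^{w-1}E=0$ for all $i$, and put $f_i:=x_i^w$ and $R:=Q/(\bsf)$. As we can form direct sums, it suffices to find for each elementary sequence $s$ of type $1$ a stable $R$-module with Betti numbers proportional to $\sum_j\beta^Q_j(E)s(n-j)$.

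Graded by total degree, a complex from \ref{ch:tate} becomes an exact free DG $\Lambda$-module whose basis, after rescaling $s$, has $s(n)$ elements in degree $n$. The basis elements of degree less than $-c-2$ span a DG submodule that is concentrated in degrees less than $-2$. The quotient $T$ thus has $H_n(T)=0$ for $n\ge-1$.

Let $K'$ be the Koszul complex on $x_1^{w-1},\dots,x_c^{w-1}$, with generators $\eta_i$, and let $U$ be a semifree resolution of $E$ over $K'$. Sending the $i$th generator of $K$ to $x_i\eta_i\otimes1+1\otimes\xi_i$ defines a map of DG algebras $K\to K'\otimes_k\Lambda$, through which $D:=U\otimes_kT$ is a DG $K$-module. Modulo $\fn$ the algebra $K$ acts on the factor $T$ alone, and hence freely. By Nakayama's Lemma $D$ is semifree. The complex $F:=D\otimes_KR$ of finite free $R$-modules therefore satisfies
\[
H(F)\cong E\otimes_kH(T)\quad\text{and}\quad H(F\otimes_Rk)\cong\Tor^Q(E,k)\otimes_k(T\otimes_\Lambda k)\,.
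\]
After splitting off a contractible summand we may assume $F$ minimal. It is exact in degrees $n\ge-1$, so $\Coker(F_1\to F_0)$ has the desired Betti numbers. This module embeds in $\fm F_{-1}$ and $R$ is artinian, so it is stable.
\end{proof}

\section{Realization and minimal multiplicity}

Here we prove Theorem \ref{thm:minmult-I}. Assume $R=Q/(\bsf)$ as in \ref{ch:koszul}, and that $Q$ contains a field $k_0$. Let $\Lambda$ be the exterior algebra over $k_0$ on $c$ generators, now viewed as an ordinary ring. The next lemma uses tensor products of Koszul matrix factorizations, an idea that goes back to the construction of Ulrich modules in \cite{HUB}.

\begin{Lemma}
\label{lem:bimodule}
There is a nonzero finite free $R$-module $V$ with an $R$-linear action of $\Lambda$, such that $V$ is free over $\Lambda$ and $\Lambda_+V\subseteq\fm V$.
\end{Lemma}

\begin{proof}
Let $x_1,\dots,x_v$ generate $\fn$ and write $f_i=\sum_ja_{ij}x_j$ with $a_{ij}\in\fn$. Let $W$ be the exterior algebra over $Q$ on $cv$ generators $w_{ij}$, and $\partial_{ij}$ the contraction dual to $w_{ij}$. The operators $\Gamma_i:=\sum_j(a_{ij}w_{ij}+x_j\partial_{ij})$ satisfy
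\[
\Gamma_i^2=f_i\,,\quad\Gamma_i\Gamma_l=-\Gamma_l\Gamma_i\ \text{ for } i\ne l\,,\quad\text{and}\quad\Gamma_iW\subseteq\fn W\,.
\]
Thus $\Lambda$ acts on $V:=W\otimes_QR$, with $\Lambda_+V\subseteq\fm V$.

Let $A$ be the skew polynomial ring over $k_0$ on $c$ anticommuting variables, acting on $W$ through the $\Gamma_i$. The squares of the variables form a central sequence that is regular on $A$ and on $W$, with quotients $\Lambda$ and $V$. Hence $\Tor^\Lambda_n(k_0,V)\cong\Tor^A_n(k_0,W)$, and this vanishes for $n>c$. Since $\Lambda$ is local with nilpotent radical, $V$ has a minimal free resolution, which must be finite. A nonzero free module cannot embed in the radical of a free module, as that radical is killed by the socle of $\Lambda$. Therefore $V$ is free.
\end{proof}

\begin{Proposition}
\label{prop:realize}
Every elementary sequence of type $0$ is proportional to the sequence of ranks of a complete resolution over $R$. In particular, $\CC^0_+\subseteq\CB(R)$.
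\end{Proposition}

\begin{proof}
Take $T$ as in \ref{ch:tate} and $V$ as in the lemma. The complex $T\otimes_\Lambda V$ is exact because $V$ is free over $\Lambda$, and is minimal because $\Lambda_+V\subseteq\fm V$. Its $n$th term is free over $R$, of rank $\rank_RV\cdot\rank_\Lambda T_n$. Direct sums and limits give the inclusion.
\end{proof}

\begin{Theorem}
\label{thm:minmult}
If $R$ is presented over a field and $e(R)=2^c$, then $\CB(R)=\CC^0_+$.
\end{Theorem}

\begin{proof}
By Proposition \ref{prop:realize} and Lemma \ref{lem:closed}, it suffices to show that the ranks of every complete resolution $F$ form a sequence in $\CC^0$. Make the residue field infinite by a flat base change, and factor out a minimal reduction of $\fm$. This preserves $c$ and the exactness, minimality, and ranks of $F$. We may therefore assume that $R$ is artinian of length $2^c$, and take for $k_0$ a coefficient field $k$.

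Choose $V$ as in Lemma \ref{lem:bimodule} and put $\kappa:=\rank_RV$. As $V$ is free over $\Lambda$ and $\rank_k\Lambda=2^c=\rank_kR$, both $V/\Lambda_+V$ and $V/\fm V$ have rank $\kappa$ over $k$. Hence $\Lambda_+V=\fm V$. Now $T:=F\otimes_RV$ is an exact complex of finite free $\Lambda$-modules, and $T/\Lambda_+T=F\otimes_RV/\fm V$ has zero differential and ranks $\kappa\rank_RF_n$. Theorem \ref{thm:ext} applies, with $\eps=0$.
\end{proof}

\section{A uniform estimate}

It remains to deduce the first two theorems of the introduction. The letter $C$ stands for positive constants that depend only on $c$ and may change from line to line, and $A\asymp B$ means $A\le CB$ and $B\le CA$. For a function $\phi$ on $\RR$ we put
\[
\|\phi\|_{n,L}:=\max_{|x-n|\le L}|\phi(x)|\,,\quad\text{where } n\in\ZZ \text{ and } L\ge1\,.
\]

\begin{Theorem}
\label{thm:uniform}
Let $R$ be a c.i.\ local ring of codimension $c$.
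\begin{enumerate}[\rm(1)]
\item For each complete resolution $F$, with ranks $\beta_n$, there is a $\phi\in\CP_c$ such that
\begin{equation}
\label{eq:uniform}
|\beta_n-\phi(n)|\le C\|\phi\|_{n,L}/L\quad\text{for all } n\in\ZZ \text{ and } L\ge1\,.
\end{equation}
\item For each $\phi\in\CP_c$ there is a $\beta\in\CC^0$ that satisfies \eqref{eq:uniform}. If $R$ is presented over a field, then $(\beta_n)_{n\ge0}$ lies in $\CB(R)$.
\end{enumerate}
\end{Theorem}

To get Theorem \ref{thm:uniform-I}, apply (1) to a complete resolution of the first syzygy of $M$ in degree above $\depth R-\depth M$, and translate $\phi$. The proof of the theorem is in \ref{ch:pfuniform}. First we compare elementary sequences with polynomials.

\begin{chunk}
\label{ch:poly}
For a complex polynomial $p=\lambda\prod_j(x-\alpha_j)$ of degree at most $c$ one has
\begin{equation}
\label{eq:poly}
\|p\|_{n,L}\asymp|\lambda|\prod_j\big(|n-\alpha_j|+L\big)\asymp\frac1L\int_{n-L}^{n+L}|p(x)|\,dx\,.
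\end{equation}
Indeed, the middle term bounds $|p|$ on $[n-L,n+L]$. The points of that interval at distance at least $L/2c$ from all the $\alpha_j$ form a set of measure at least $L$, and they satisfy $|n-\alpha_j|+L\le(4c+1)|x-\alpha_j|$.

We use the following consequences, where $\phi=\sum_\alpha|p_\alpha|$ is in $\CP_c$.
\begin{enumerate}[\rm(1)]
\item One has $\sum_\alpha\|p_\alpha\|_{n,L}\le C\|\phi\|_{n,L}$ and $\|\phi\|_{n,2L}\le C\|\phi\|_{n,L}$.
\item For $x,x'\in[n-cL,n+cL]$ one has $|p(x)-p(x')|\le C|x-x'|\,\|p\|_{n,L}/L$, by the product rule. In view of (1), the same holds with $\phi$ in place of $p$.
\end{enumerate}
In addition, Lagrange interpolation at equally spaced integers gives:
\begin{enumerate}[\rm(1)]
\item[\rm(3)] If $L\ge c$, then $\|p\|_{n,L}\le C\sum_{j=0}^c\big|p(n+j\lfloor L/c\rfloor)\big|$.
\end{enumerate}
\end{chunk}

\begin{Lemma}
\label{lem:type1}
If $s=s_{Z,m}$ is in $\Sigma^1$ and $p(x):=\prod_{z\in Z}\big(1-(x-m)/2z\big)$, then
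\[
\Big|s(n)-\tfrac12\big(|p(n)|+(-1)^{n-m}p(n)\big)\Big|\le C\|p\|_{n,L}/L\,.
\]
\end{Lemma}

\begin{proof}
For real $x\notin Z$ let $\nu(x)$ be the number of elements of $Z$ between $0$ and $x$, taken with the sign of $x$. Thus $|\nu(x)|<c$, the sign of $p(m+2x)$ is $(-1)^{\nu(x)}$, and $e_i-i=\nu(e_i)$. Hence $s(n)$ is nonzero precisely when $n=m+2e-\nu(e)$ for some integer $e\notin Z$, and then $s(n)=|p(n+\nu(e))|$.

By \ref{ch:poly}(2), the values of $p$ on $[n-c,n+c]$ differ by at most $C\|p\|_{n,L}/L$. If $p$ has a root in that interval, then $s(n)$ and $|p(n)|$ both obey this bound. Otherwise $\nu$ takes a constant value $\nu_0$ on the set of those $x$ with $|m+2x-n|\le c$. Then $s(n)\ne0$ is equivalent to $n-m\equiv\nu_0\pmod2$; that is, to $(-1)^{n-m}p(n)>0$. The estimate follows in this case as well.
\end{proof}

\begin{Lemma}
\label{lem:type0}
If $p=\prod_j(x-a_j)$ has degree less than $c$ and real roots, then there is an elementary sequence $s$ of type $0$ with
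\[
\big|s(n)-|p(n)|\big|\le C\|p\|_{n,L}/L\quad\text{and}\quad s(n)\asymp\prod_j\big(|n-a_j|+1\big)\,.
\]
\end{Lemma}

\begin{proof}
Choose distinct integers $z_j$ with $|z_j-a_j|\le c$, and enumerate the remaining integers so that $0\le e_n-n<c$. Put $s(n):=\prod_j|e_n-z_j|$. Each factor is at least $1$ and differs from $|n-a_j|$ by at most $2c$. This gives the second relation, and also
\[
\big|s(n)-|p(n)|\big|\le2c\sum_j\prod_{l\ne j}\big(|n-a_l|+2c\big)\le\frac CL\prod_l\big(|n-a_l|+L\big)\,.
\]
Now use \eqref{eq:poly}.
\end{proof}

\begin{chunk}
\label{ch:pfuniform}
\emph{Proof of Theorem \emph{\ref{thm:uniform}}}.
(1) By Theorem \ref{thm:dec} and Lemma \ref{lem:closed} we have $\beta=\sum_{s\in\Sigma^1}\lambda_ss$ with $\sum\lambda_s<\infty$. For each $s$ let $m_s$ and $p_s$ be as in Lemma \ref{lem:type1}. The coefficients of the $p_s$ are uniformly bounded, so the formulas
\[
\phi:=\tfrac12\sum_s\lambda_s|p_s|\quad\text{and}\quad g:=\tfrac12\sum_s(-1)^{m_s}\lambda_sp_s
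\]
define a function in $\CP_c$ and a polynomial of degree less than $c$, with $|g|\le\phi$. Fix $n$ and $L$, and put $\Phi:=\|\phi\|_{n,L}$. Lemma \ref{lem:type1} and \ref{ch:poly}(1) give
\begin{equation}
\label{eq:osc}
\big|\beta_j-\phi(j)-(-1)^jg(j)\big|\le C\Phi/L\quad\text{for}\quad|j-n|\le L\,.
\end{equation}
It remains to prove $|g(n)|\le C\Phi/L$. For $L<c$ this follows from $|g|\le\phi$, so assume $L\ge c$.

Let $v$ be an integer with $n<v\le n+L$, and take sums over $n<j\le v$. From \eqref{eq:ranks} and \eqref{eq:osc} we get $|\sum(-1)^j\beta_j|\le\beta_{n+1}+\beta_v\le C\Phi$. Pairing adjacent terms and using \ref{ch:poly}(2) yields $|\sum(-1)^j\phi(j)|\le C\Phi$. Thus \eqref{eq:osc} implies $|\sum g(j)|\le C\Phi$.

Let $\widetilde g$ be the polynomial with $\widetilde g(n)=0$ and $\widetilde g(x)-\widetilde g(x-1)=g(x)$. It has degree at most $c$, and we have just shown $|\widetilde g(v)|\le C\Phi$. Now \ref{ch:poly}(3) gives $\|\widetilde g\|_{n,L}\le C\Phi$, and then \ref{ch:poly}(2) gives $|g(n)|\le C\Phi/L$.

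(2) Expanding products of factors $(x-a)^2+b^2$ writes each $|p_\alpha|$ as a finite sum of absolute values of polynomials with real roots. We may thus assume that every $p_\alpha$ has real roots. Apply Lemma \ref{lem:type0} to each of them and add the results. By \ref{ch:poly}(1) the sum converges and satisfies \eqref{eq:uniform}. The last assertion is Proposition \ref{prop:realize}. \qed
\end{chunk}

\begin{Corollary}
\label{cor:normal}
For each nonzero stable module $M$ over a c.i.\ ring $R$ of codimension $c$ there are an integer $s<c$ and real numbers $\lambda>0$, $a_j$, and $b_j\ge1$, such that
\[
C^{-1}e(R)^{-C}\le\frac{\beta^R_n(M)}{\lambda\prod_{j=1}^s(|n-a_j|+b_j)}\le C\quad\text{for all}\quad n\ge0\,.
\]
If $R$ is presented over a field, then for every choice of $s$, $a_j$, and $b_j$ these inequalities hold for some $M$ and some $\lambda$.
\end{Corollary}

\begin{proof}
Let $\beta$ and $\phi$ be as in Theorem \ref{thm:uniform}(1). Taking $L=1$ gives $\beta_n\le C\|\phi\|_{n,1}$. For $L\ge c$, we get from \ref{ch:poly}(3) an integer $m\in[n,n+L]$ with $\phi(m)\ge\|\phi\|_{n,L}/C$. If $L$ is a large enough constant, then \eqref{eq:uniform} and \ref{ch:poly}(1) yield $\beta_m\ge\|\phi\|_{n,L}/C$. By \eqref{eq:ranks} it follows that $\|\phi\|_{n,1}\le Ce(R)^L\beta_n$.

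The function $\phi$ is the value at $(1,x,\dots,x^{c-1})$ of a seminorm on $\RR^c$. By John's theorem \cite{Jo}, the square of that seminorm is within a factor $c$ of a quadratic form. Hence $\phi^2$ is within a factor $c$ of a non-negative polynomial of degree at most $2c-2$, which equals $|p|^2$ for some complex polynomial $p$ of degree less than $c$. If $\alpha_j$ are the roots of $p$, then \eqref{eq:poly} shows that $a_j:=\operatorname{Re}\alpha_j$ and $b_j:=1+|\operatorname{Im}\alpha_j|$ have the required property.

For the converse, expand the product of the terms $(|n-a_j|+1)+(b_j-1)$. Each summand is comparable to an elementary sequence of type $0$, by Lemma \ref{lem:type0}. Take a suitable direct sum of the modules given by Proposition \ref{prop:realize}.
\end{proof}

\begin{remark}
\label{rem:sharp}
Over $R=k[[x,y]]/(x^3,y^3)$ the module $R/\fm^2$ has Poincar\'e series $(1+2z)/\big((1+z)(1-z)^2\big)$, by the formula for Golod residue rings recalled in \cite[\S5]{ASY}. Its Betti sequence is $1,3,4,6,7,9,\dots$. Every $\phi\in\CP_2$ is convex, so $\beta_n-\phi(n)$ does not tend to zero, while $\|\phi\|_{n,n}/n$ is bounded. Thus $C/L$ cannot be replaced in \eqref{eq:uniform} by $o(1/L)$. For $c=2$ the sequences in $\CC^0$ are convex as well, so the hypothesis on $e(R)$ cannot be dropped from Theorem \ref{thm:minmult}.
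\end{remark}

\end{document}
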